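\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem*{MainResult}{Theorem \ref{thm:main}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathit{OPT}}

\title{Nash Social Welfare for 2-value Instances: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods are to be divided among agents with additive valuations, and every good is worth either $1$ or $p$ to every agent. Akrami, Ray Chaudhury, Mehlhorn, Shahkarami, and Vermande showed that the Nash social welfare can be maximized in polynomial time when $p$ is an integer. We give a short, self-contained proof of their theorem. It consists of the classical greedy argument for bipartite matchings and one chain of inequalities, in which part of the logarithm is replaced by a straight line. For non-integral $p$, the same method gives an approximation ratio below $1.021$.
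\end{abstract}

\section{Introduction}

The Nash social welfare of an allocation is the geometric mean of the agents' utilities. It is a standard objective in fair division, because for additive valuations its maximizers are Pareto-optimal and envy-free up to one good~\cite{CKMPSW}. The maximization problem is APX-hard in general~\cite{Lee}, and solvable in polynomial time when all values are $0$ or $1$~\cite{BKV}.

In a \emph{2-value instance}, all values lie in $\{1,p\}$. Amanatidis et al.~\cite{ABFHV} showed that optimal allocations of such instances are envy-free up to any good, and asked whether they can be found efficiently. Akrami et al.~\cite{source} answered this question for integral $p$.

\begin{MainResult}
If all values lie in $\{1,p\}$ for a positive integer $p$, then an allocation of maximum Nash social welfare can be computed in polynomial time.
\end{MainResult}

We give a new proof of this theorem. The only result we use without proof is that a maximum bipartite matching can be found in polynomial time~\cite{HK}. The proof ends with Section~\ref{sec:correctness}. In Section~\ref{sec:apx}, which is not needed for it, we show that the same algorithm is a $1.021$-approximation for every rational $p>1$. The best earlier ratio that we know of is $1.0345$~\cite{AAAI}.

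\subsection{Our Techniques}

Call a good \emph{heavy} for an agent who values it at $p$, and \emph{light} for her otherwise. As in~\cite{source}, we spread heavy goods evenly and hand the remaining goods to the poorest agents. We do this once for every possible number $k$ of goods allocated as heavy goods, and keep the best outcome. So it is enough to compare two allocations with the same $k$.

\paragraph{Separating light goods from heavy goods.}
The difficulty is that the benefit of a heavy good depends on the light goods in the same bundle. The proof in~\cite{source} handles this by choosing an optimal allocation closest to a balanced one. It decomposes their difference into alternating paths and rules out each type of path by an exchange of heavy and light goods. A second argument, based on several invariants, shows that a local search reaches the right $k$.

We remove the dependence instead. Let $t$ be the level to which the light goods raise the poorest agents. To the left of $t$, replace the logarithm by the straight line that agrees with it at $t$ and $t+1$. At integer points this can only increase the objective, and it does not change the value of our allocation. Under the new objective, every light good contributes at most the slope of the line, and in our allocation it contributes exactly that much. Hence the light goods cancel from the comparison.

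\paragraph{Allocating the heavy goods.}
What remains is to allocate $k$ heavy goods so as to maximize a concave function of the number each agent receives, summed over the agents. The function depends on $t$, but a single greedy allocation is optimal for all concave functions at once. We therefore need no structural property of an optimal allocation, and we never modify one.

\subsection{Further Related Work}

The paper~\cite{source} was merged into a conference paper~\cite{AAAI} and a journal paper~\cite{MOR}. Both prove Theorem~\ref{thm:main} by exchange arguments on a carefully chosen optimal allocation. In~\cite{MOR} the integral case takes about eight pages. That paper also solves the half-integral case and proves NP-hardness when the denominator of $p$ is at least three. Mehlhorn~\cite{Mehlhorn} simplified the half-integral case for allocations that give each good to an agent who finds it heavy whenever there is one. Cousins, Viswanathan, and Zick~\cite{CVZ} extended Theorem~\ref{thm:main} to bivalued submodular valuations and to other objectives, using transfer paths and a case analysis. According to~\cite{source}, Garg and Murhekar obtained the theorem independently. They also gave a $1.061$-approximation for general $p$~\cite{GM}.

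Our algorithm is a variant of the one in~\cite{source,MOR}, and the journal version already returns the best allocation it encounters. Lemmas~\ref{lem:exchange} and~\ref{lem:greedy} are classical, and we prove them for completeness. The first is Berge's augmenting path argument~\cite{Berge}. The second is a special case of the greedy algorithm for polymatroids~\cite{FG}, and related statements appear for semi-matchings~\cite{HLLT} and for binary submodular valuations~\cite{BEF,VZ}. The slope of our line is a Lagrange multiplier, a standard device in resource allocation~\cite{IK}. Our contribution is its use in Lemma~\ref{lem:line}, which replaces the exchange arguments of the earlier proofs.

\section{Preliminaries}

There are $n$ agents and $m$ goods. Agent $i$ has an additive utility function $u_i$ with $u_i(g)\in\{1,p\}$ for every good $g$. Until Section~\ref{sec:apx}, $p$ is a positive integer, given in binary as part of the input. An \emph{allocation} $A$ gives disjoint bundles $A_1,\dots,A_n$ to the agents, and
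\[
  \NSW(A)=\Big(\prod_{i=1}^n u_i(A_i)\Big)^{1/n}.
\]
It is \emph{complete} if every good is assigned. All values are positive, so some complete allocation maximizes $\NSW$. We fix one and call it $\OPT$.

Let $\NN=\{0,1,2,\dots\}$. A function $f\colon\NN\to\RR$ is \emph{concave} if its increments $\Delta f(x)=f(x+1)-f(x)$ are non-increasing. For $h\in\NN^n$ we write $|h|=\sum_i h_i$, and $\chi_i$ is the $i$-th unit vector.

\subsection{Heavy Vectors}

\begin{definition}
The \emph{heavy vector} of an allocation $A$ is the vector whose $i$-th entry counts the goods in $A_i$ that are heavy for $i$. A vector $h\in\NN^n$ is \emph{feasible} if it is the heavy vector of some allocation.
\end{definition}

Decreasing a positive entry of a feasible vector keeps it feasible. To test whether $h$ is feasible, make $h_i$ copies of each agent $i$ and join them to the goods that are heavy for $i$. Then $h$ is feasible if and only if some matching covers all copies.

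\subsection{Alternating Paths}

\begin{lemma}\label{lem:exchange}
If $h$ and $b$ are feasible and $|h|<|b|$, then there is an agent $i$ such that $h_i<b_i$ and $h+\chi_i$ is feasible.
\end{lemma}

\begin{proof}
Make $\max(h_i,b_i)$ numbered copies of each agent $i$. Take matchings $X$ and $Y$ that cover exactly the first $h_i$ and the first $b_i$ copies of each agent $i$, respectively. The symmetric difference $X\oplus Y$ consists of vertex-disjoint alternating paths and cycles. Since $|X|<|Y|$, one of them is a path $P$ with more edges from $Y$ than from $X$. Its endpoints are a good and a copy of some agent $i$, both covered by $Y$ and not by $X$. Hence $h_i<b_i$, and the matching $X\oplus P$ shows that $h+\chi_i$ is feasible.
\end{proof}

\section{Algorithm}

Algorithm~\ref{alg} has three phases.

\begin{algorithm}[ht]
\caption{BestGreedyAllocation}\label{alg}
\begin{algorithmic}[1]
\State $h^0\gets(0,\dots,0)$ and $K\gets0$ \Comment{Phase 1}
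\While{$h^K+\chi_j$ is feasible for some agent $j$}
  \State choose such an agent $j$ with $h^K_j$ minimum
  \State $h^{K+1}\gets h^K+\chi_j$ and $K\gets K+1$
\EndWhile
\For{$k=0,\dots,K$} \Comment{Phase 2}
  \State let $A^k$ give each agent $i$ exactly $h^k_i$ goods, all heavy for $i$
  \State $w^k_i\gets p\,h^k_i$ for all agents $i$
  \For{each of the other $m-k$ goods $g$}
    \State choose an agent $i$ with $w^k_i$ minimum
    \State add $g$ to $A^k_i$ and increase $w^k_i$ by $1$
  \EndFor
\EndFor
\State \Return an allocation of largest $\NSW$ among $A^0,\dots,A^K$ \Comment{Phase 3}
\end{algorithmic}
\end{algorithm}

\paragraph{Phase 1: Heavy Goods.}
We build feasible vectors $h^0,\dots,h^K$ with $|h^k|=k$, each time raising a smallest entry that can be raised.

\begin{lemma}\label{lem:greedy}
Let $b$ be feasible and $k=|b|$. Then $k\le K$, and $\sum_i\psi(b_i)\le\sum_i\psi(h^k_i)$ for every concave $\psi\colon\NN\to\RR$.
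\end{lemma}

\begin{proof}
Write $\Psi(b)=\sum_i\psi(b_i)$. We use induction on $|b|$, the case $|b|=0$ being trivial. Let $|b|=k+1$. There is a feasible vector with sum $k$, so $h=h^k$ exists by induction. Lemma~\ref{lem:exchange} gives an agent $i$ with $h_i<b_i$ and $h+\chi_i$ feasible. Thus Phase 1 continues, and it chooses an agent $j$ with $h_j\le h_i\le b_i-1$. By concavity and the induction hypothesis for $b-\chi_i$,
\[
  \Psi(b)=\Psi(b-\chi_i)+\Delta\psi(b_i-1)\le\Psi(h)+\Delta\psi(h_j)=\Psi(h^{k+1}).\qedhere
\]
\end{proof}

\paragraph{Phase 2: Remaining Goods.}
We call $w^k_i$ the \emph{credit} of agent $i$. A good handed out in the inner loop is credited with $1$, even if it happens to be heavy for its recipient. So at the end of the phase,
\begin{equation}\label{eq:credit}
  u_i(A^k_i)\ge w^k_i\ \text{ for all }i,
  \qquad\text{and}\qquad
  \sum_i\big(w^k_i-p\,h^k_i\big)=m-k.
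\end{equation}
From now on, $w^k$ denotes the final credits.

\begin{observation}\label{obs:level}
Let $t=\min_i w^k_i$. Every agent $i$ has $w^k_i=p\,h^k_i$ or $w^k_i\le t+1$.
\end{observation}

\begin{proof}
If $i$ received a good in the inner loop, then $w^k_i-1$ was the minimum credit just before she received the last one. The minimum credit never decreases, so $w^k_i-1\le t$.
\end{proof}

\paragraph{Phase 3: Selection.}
We return the best of the $K+1\le m+1$ candidates.

\section{Correctness}\label{sec:correctness}

\begin{lemma}\label{lem:line}
Let $B$ be a complete allocation with heavy vector $b$, and let $k=|b|$. Then $\sum_i f(u_i(B_i))\le\sum_i f(w^k_i)$ for every concave $f\colon\NN\to\RR$.
\end{lemma}

\begin{proof}
We have $u_i(B_i)=p\,b_i+\ell_i$, where $\ell_i$ counts the goods in $B_i$ that are light for $i$, and $\sum_i\ell_i=m-k$. By Lemma~\ref{lem:greedy}, $h=h^k$ and $w=w^k$ exist. Let $t=\min_i w_i$ and $\lambda=f(t+1)-f(t)$. Define $\varphi\colon\NN\to\RR$ by
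\[
  \varphi(x)=
  \begin{cases}
    f(t)+\lambda\,(x-t) & \text{if } x\le t+1,\\
    f(x) & \text{if } x\ge t.
  \end{cases}
\]
The two formulas agree at $t$ and $t+1$. The increments of $f$ are at least $\lambda$ below $t$ and at most $\lambda$ from $t$ on. Hence $f\le\varphi$, and $\varphi$ is concave with increments at most $\lambda$. The function $\psi(x)=\varphi(px)$ is concave too, since its increments are the sums of consecutive blocks of $p$ increments of $\varphi$. Therefore
\begin{align*}
  \sum_i f(p\,b_i+\ell_i)
  &\le \sum_i\varphi(p\,b_i+\ell_i) && \text{since } f\le\varphi\\
  &\le \sum_i\varphi(p\,b_i)+\lambda(m-k) && \text{since } \Delta\varphi\le\lambda\\
  &\le \sum_i\varphi(p\,h_i)+\lambda(m-k) && \text{by Lemma~\ref{lem:greedy} for } \psi\\
  &= \sum_i\big(\varphi(p\,h_i)+\lambda(w_i-p\,h_i)\big) && \text{by \eqref{eq:credit}}\\
  &= \sum_i\varphi(w_i) && \text{by Observation~\ref{obs:level}, as $\varphi$ has slope $\lambda$ up to $t+1$}\\
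  &= \sum_i f(w_i) && \text{since } w_i\ge t. \qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
If all values lie in $\{1,p\}$ for a positive integer $p$, then an allocation of maximum Nash social welfare can be computed in polynomial time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:line} to $B=\OPT$ and $f(x)=\ln(x+\varepsilon)$, where $\varepsilon>0$. With~\eqref{eq:credit}, this gives
\[
  \prod_i\big(u_i(\OPT_i)+\varepsilon\big)\le\prod_i\big(w^k_i+\varepsilon\big)\le\prod_i\big(u_i(A^k_i)+\varepsilon\big).
\]
Here $k$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ shows that $A^k$ is optimal, and hence so is the output of Algorithm~\ref{alg}.

The algorithm solves $O(nm)$ bipartite matching problems on $O(m)$ vertices, hands out $O(m^2)$ goods, and compares at most $m+1$ products of $n$ integers, each integer at most $pm$. Its running time is polynomial in $n$, $m$, and $\log p$.
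\end{proof}

The integrality of $p$ is essential in the inequality $f\le\varphi$: no utility lies strictly between $t$ and $t+1$, where the line runs below the logarithm. An example from~\cite{source} shows what happens otherwise. Let $p=3/2$, and take two identical agents, two heavy goods, and three light goods. For $k=2$ the credits are $5/2$ and $7/2$, while the optimal utilities are $3$ and $3$.

\section{Approximation for General Two Value Instances}\label{sec:apx}

Now let $p>1$ be rational. Algorithm~\ref{alg} still runs in polynomial time, and Lemma~\ref{lem:greedy}, Observation~\ref{obs:level}, and~\eqref{eq:credit} remain valid. We lose at most the gap between the logarithm and the line.

\begin{theorem}\label{thm:apx}
For every rational $p>1$, the output $A$ of Algorithm~\ref{alg} satisfies $\NSW(\OPT)\le\rho\cdot\NSW(A)$, where $\rho=9/(8e\ln\frac32)<1.021$.
\end{theorem}

\begin{proof}
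We may assume $m\ge n$, since otherwise $\NSW(\OPT)=0$. Define $b,k,h,w,t$ as in Lemma~\ref{lem:line} and its proof, for $B=\OPT$. Every agent owns a good in $\OPT$, so $b$ has at most $m-k$ zero entries. By Lemma~\ref{lem:greedy} for the function $\min(x,1)$, the same holds for $h$. Phase 2 serves agents without credit first, and hence $t\ge1$.

Let $\lambda=\ln(1+1/t)$. We will find a concave $\psi\colon\NN\to\RR$ such that
\begin{align}
  \ln(px+\ell)&\le\psi(x)+\lambda\ell+\ln\rho
    &&\text{for all } x,\ell\in\NN \text{ with } px+\ell>0,\label{eq:upper}\\
  \psi(h_i)+\lambda(w_i-p\,h_i)&\le\ln w_i
    &&\text{for all agents } i.\label{eq:lower}
\end{align}
This suffices, because \eqref{eq:upper}, Lemma~\ref{lem:greedy}, \eqref{eq:credit}, and \eqref{eq:lower} then give
\[
  \sum_i\ln u_i(\OPT_i)-n\ln\rho
  \le\sum_i\psi(b_i)+\lambda(m-k)
  \le\sum_i\psi(h_i)+\lambda(m-k)
  \le\sum_i\ln u_i(A^k_i).
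\]

\emph{Case $t\ge2$.} For real $y\ge0$, let $\varphi(y)=\ln t+\lambda(y-t)$ if $y\le t+1$, and $\varphi(y)=\ln y$ otherwise. This function is concave with slope at most $\lambda$. Put $\psi(x)=\varphi(px)$. By Observation~\ref{obs:level}, the left side of~\eqref{eq:lower} equals $\varphi(w_i)$, which is at most $\ln w_i$ because $w_i\ge t$. For~\eqref{eq:upper} it is enough to show $\ln y-\varphi(y)\le\ln\rho$ for $y>0$. The difference is positive only if $y=t(1+z)$ with $0<z<1/t$. Since $t\ln(1+1/t)$ increases with $t$, we have $t\lambda\ge c$ for $c=2\ln\frac32$. Thus
\[
  \ln y-\varphi(y)=\ln(1+z)-t\lambda z\le\ln(1+z)-cz\le c-1-\ln c=\ln\rho .
\]

\emph{Case $t<2$.} A credit in $[1,2)$ comes from a single good, so $t\in\{1,p\}$ and $t\le p$. Define
\[
  \psi(x)=\max\{\ln(px+\ell)-\lambda\ell \;:\; \ell\in\NN,\ px+\ell>0\}.
\]
Then~\eqref{eq:upper} holds. The gain $\ln(y+1)-\ln y$ is at least $\lambda$ for $0<y\le t$ and at most $\lambda$ for $y\ge t$. In the inner loop of Phase 2, agent $i$ received goods only at credits at most $t$, and she ended with credit at least $t$. So the maximum defining $\psi(h_i)$ is attained at $\ell=w_i-p\,h_i$, which proves~\eqref{eq:lower}. The same bounds on the gain show that $\psi(x)=\ln(px)$ for $x\ge1$, and that the maximum defining $\psi(0)$ is attained at $\ell=1$ or $\ell=2$. Using $t+1\ge2$ and $(t+1)^2\ge4t$, we get
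\[
  \psi(0)=\ln\max\Big\{\frac{t}{t+1},\ \frac{2t^2}{(t+1)^2}\Big\}\le\ln\frac t2\le\ln\frac p2 .
\]
Hence $\Delta\psi(0)\ge\ln2=\Delta\psi(1)$, and $\psi$ is concave.
\end{proof}

\end{document}
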